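\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\overline{\Phi}}

\title{Asymptotically optimal pointwise and minimax change-point detection
for Gaussian data streams, uniformly in the number of streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-order optimal delay is found for detecting an arbitrary change $\theta$ in the
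means of $p$ independent Gaussian streams, with no restriction on $p$ or on the pattern of
the change. For an average run length to false alarm $\gamma$, it is the root $t$ of
$p\,D\big(p^{-1}\sum_i \Nc(\sqrt t\,\theta_i,1)\,\|\,\Nc(0,1)\big)=\log(\gamma/t)$,
whenever $1\ll t\ll\gamma$. No procedure is asymptotically faster, even if it knows $\theta$
up to a relabelling of the streams. One weighted Shiryaev--Roberts procedure, which knows
nothing about $\theta$, attains this delay for all $\theta$ and all moments. An explicit rule
based on histograms does the same. The error bounds do not depend on $p$. As examples, we obtain
the exact constants in the minimax delay for sparse and for dense changes of a given norm.
\end{abstract}

\section{Introduction and basic notation}\label{sec:intro}

Much recent work on quickest change detection deals with many data streams, an unknown subset
of which is affected by the change; see, e.g.,
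\cite{Chan,CWS,FS,GKX,HPK,Mei,Moen,XS} and the survey \cite{HK}. This article addresses the
basic optimality question for this model. How fast can a given change be detected when the
number of streams is arbitrary, and can one procedure be that fast for all changes at once?

Let $X_1,X_2,\dots$ be independent vectors in $\R^p$ and $\Fc_n=\sigma(X_1,\dots,X_n)$.
Under $\Pb_{\nu,\theta}$,
\begin{equation}\label{model}
X_n\sim\Nc(0,I_p)\quad\text{for } n\le\nu,\qquad X_n\sim\Nc(\theta,I_p)\quad\text{for } n>\nu,
\end{equation}
where $\nu\in\{0,1,\dots\}$ and $\theta\ne0$ are unknown. Under $\Pb_\infty$ there is no change.
A detection procedure is a stopping time $\tau\ge1$, possibly randomized. Its average run length
to false alarm $\E_\infty\tau$ is required to be at least $\gamma$. We write $|\cdot|$ for the
Euclidean norm, $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence, and $\varphi$ and $\bP$
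for the standard normal density and upper tail. The letter $Z$ denotes an independent standard
normal variable or vector, and $C$ denotes absolute constants.

For fixed $p$ and $\theta$, the optimal delay is asymptotic to $2\log\gamma/|\theta|^2$ as
$\gamma\to\infty$ \cite{Lorden,Lai}. Pergamenchtchikov and Tartakovsky \cite{PT} showed, for
very general models, that the weighted Shiryaev--Roberts (WSR) procedure, which goes back to
Pollak \cite{Pollak87}, attains the delay of the known-parameter problem at every $\theta$.
Their argument has two parts. Averaging the likelihood ratios over $\theta$ preserves the
martingale that controls false alarms, whatever the weight. The delay is then bounded by keeping
only the part of the weight near the true parameter.

When $p$ is large, the second part fails, and $2\log\gamma/|\theta|^2$ need not have the right
order. Chan \cite{Chan} found the optimal delay when all affected streams shift by the same
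fixed amount, and both their number and $\log\gamma$ are fixed powers of $p$. Gong, Kipnis and
Xie \cite{GKX} treated higher criticism in a related calibration. For general $s$-sparse changes
of norm at least $\vartheta$, Chen, Wang and Samworth \cite{CWS} obtained upper bounds, of order
$s\log(p\gamma)\log(ep)/\vartheta^2$ in the sparse case. Rates of convergence in related online and
retrospective problems are studied in \cite{Moen,LGS}. To our knowledge, the optimal delay for
a general $\theta$, the minimax constants, and the possibility of adapting to $\theta$ without
loss have remained open.

We settle these questions to first order. We keep the first part of the argument of \cite{PT}
and use the freedom it leaves in the choice of the weight. Localization near $\theta$ is replaced
by localization near the empirical distribution of the coordinates of $\theta$. The benchmark is
an oracle that knows $\theta$ up to a permutation, as in compound decision theory \cite{Robbins}.
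There are two main new steps, both free of $p$. The first bounds the information available to
this oracle. The second shows that, at most signal strengths, a histogram whose size does not
depend on $p$ retains almost all of that information.

Section~\ref{sec:PF} states the optimization problems and introduces the information function.
Section~\ref{sec:LB} proves the lower bound. Section~\ref{sec:test} constructs the weight, and
Section~\ref{sec:opt} proves optimality. Sparse and dense changes are worked out in
Section~\ref{sec:Ex}, and Section~\ref{sec:Rem} discusses the scope of the results.
The published inequalities that we use are stated in the Appendix.

\section{Problem formulation and the detection procedure}\label{sec:PF}

For a probability measure $W$ on $\R^p$ and $0\le k<n$, put
\[
\Lambda_n^k(W)=\int\exp\Big\{\sum_{i=k+1}^n\langle u,X_i\rangle-\frac{(n-k)|u|^2}{2}\Big\}\,dW(u),
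\qquad R_n^W=\sum_{k=0}^{n-1}\Lambda_n^k(W).
\]
For $\gamma>1$, the WSR procedure is
\begin{equation}\label{WSR}
T_\gamma=\inf\{n\ge1: R_n^W\ge\gamma\}.
\end{equation}
Since $R_n^W-n$ is a zero-mean $\Pb_\infty$-martingale,
$\E_\infty(T_\gamma\wedge n)\ge\gamma\,\Pb_\infty(T_\gamma\le n)$. Hence, for every $W$,
the procedure $T_\gamma$ belongs to the class $\Cc_\gamma=\{\tau:\E_\infty\tau\ge\gamma\}$.

For $r\ge1$ we use the risks of Pollak \cite{Pollak85} and Lorden \cite{Lorden},
\[
\Rc^r_\theta(\tau)=\sup_{\nu}\E_{\nu,\theta}[(\tau-\nu)^r\mid\tau>\nu],\qquad
\overline\Rc^r_\theta(\tau)=\sup_\nu\,\operatorname*{ess\,sup}\,
\E_{\nu,\theta}\big[((\tau-\nu)^+)^r\mid\Fc_\nu\big].
\]
For a randomized rule, $\Fc_\nu$ includes the randomization used up to time $\nu$.
We have $\Rc^r_\theta\le\overline\Rc^r_\theta$. Lower bounds will be proved for the first risk
and upper bounds for the second, so all results hold for both.
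Let $\pi\theta$ be the vector $\theta$ with its coordinates permuted by $\pi$.

\medskip\noindent{\sl Pointwise problem}: find
\begin{equation}\label{P1}
\inf_{\tau\in\Cc_\gamma}\ \max_\pi\ \Rc^r_{\pi\theta}(\tau)\quad\text{for every }\theta\ne0,
\end{equation}
and one procedure that attains it for all $\theta$.

\medskip\noindent{\sl Minimax problem}: find
\begin{equation}\label{P2}
\inf_{\tau\in\Cc_\gamma}\ \sup_{\theta\in\Theta(s,\vartheta)}\Rc^r_\theta(\tau),\qquad
\Theta(s,\vartheta)=\{\theta:\|\theta\|_0\le s,\ |\theta|\ge\vartheta\},
\end{equation}
where $\|\theta\|_0$ is the number of nonzero coordinates.

\medskip
The maximum in \eqref{P1} expresses ignorance of which stream receives which shift.
It is redundant for procedures that treat the streams symmetrically.

For $\mu\in\R^p$, let $f_i(x)=\varphi(x-\mu_i)$, $f=p^{-1}\sum_if_i$, $h=f/\varphi$ and
$\sigma=(\log h)'$. The function $h$ is log-convex. Define
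\[
J(\mu)=p\int f\log h=p\int Q(h)\,\varphi,\qquad F(\mu)=p\int f\sigma^2,
\]
where $Q(h)=h\log h-h+1\ge(\sqrt h-1)^2$. The normal law has the largest entropy for a given
second moment, so
\begin{equation}\label{maxent}
J(\mu)\ge\frac p2\,\{v-\log(1+v)\},\qquad v=|\mu|^2/p .
\end{equation}
Part (i) of the next lemma is a form of the identity of Guo, Shamai and Verd\'u \cite{GSV}.

\begin{lemma}\label{L:basic}
{\rm (i)} Let $\xi$ take finitely many values in $\R^k$. Let $\Lambda_t$ be the density of
$Y_t=\sqrt t\,\xi+Z$ with respect to $\Nc(0,I_k)$, and $K(t)=\E\log\Lambda_t(Y_t)$. Then
\[
\nabla\log\Lambda_t(y)=\E[\sqrt t\,\xi\mid Y_t=y],\qquad 2tK'(t)=\E|\nabla\log\Lambda_t(Y_t)|^2 .
\]
{\rm (ii)} We have $2t\,\frac{d}{dt}J(\sqrt t\,\mu)=F(\sqrt t\,\mu)$ and
$2J(\mu)\le F(\mu)\le|\mu|^2$. For $c\ge1$,
\begin{equation}\label{scale}
cJ(\mu)\le J(\sqrt c\,\mu)\le J(\mu)+(c-1)|\mu|^2/2 .
\end{equation}
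{\rm (iii)} $p\int x^2(\sqrt h-1)^2\varphi\le2F(\mu)$.
\end{lemma}

\begin{proof}
(i) The first formula follows by differentiation. The Lebesgue density $g_t$ of $Y_t$ satisfies
$2t\,\partial_tg_t=-\operatorname{div}(g_t\nabla\log\Lambda_t)$. Multiply by $\log\Lambda_t$ and
integrate by parts.

(ii) Apply (i) with $k=1$ and $\xi$ a uniformly chosen coordinate of $\mu$. Jensen's inequality
gives $F\le|\mu|^2$, and (A1) gives $2J\le F$. Integrating these two differential inequalities
gives \eqref{scale}.

(iii) Expanding $\int(2g'-xg)^2\varphi\ge0$ and integrating by parts gives
$\int x^2g^2\varphi\le4\int g'^2\varphi+2\int g^2\varphi$. For $g=\sqrt h-1$, the right side is
at most $(F+2J)/p\le2F/p$.
\end{proof}

For $\theta\ne0$, the function $t\mapsto J(\sqrt t\,\theta)$ is continuous and increases strictly
from $0$ to $\infty$. So there is a unique $t^*=t^*(\theta,\gamma)\in(0,\gamma)$ such that
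\begin{equation}\label{tstar}
J(\sqrt{t^*}\,\theta)=\log\frac{\gamma}{t^*\vee1}=:L(\theta,\gamma).
\end{equation}
Both $t^*$ and $L$ are invariant under permutations of $\theta$. The only large parameter in our
bounds is $L$. We put $\ve_L=L^{-1/16}$ and let $L_0$ be a sufficiently large absolute integer.

\section{Asymptotic lower bound}\label{sec:LB}

Let $\pi$ be a uniform random permutation, and let $K(t)$ be the divergence of the law of
$\sqrt t\,\pi\theta+Z$ from $\Nc(0,I_p)$. The coordinates of this vector are dependent, and $K(t)$
may exceed $J(\sqrt t\,\theta)$. Han and Niles-Weed \cite{HNW} compare such permutation mixtures
with product measures in the $\chi^2$ sense. We need a bound that is uniform in $\theta$, and we
obtain it by giving up a small fraction of the time. The first step of the proof is the comparison
of noise with erasures due to Samorodnitsky \cite{Sam}; see also \cite{PW}. The second follows
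Stam's treatment of sampling without replacement \cite{Stam}.

\begin{lemma}\label{L:perm}
For $t>0$, $0<\lambda<1$ and $\mu=\sqrt t\,\theta$,
\[
K(\lambda t)\le\lambda J(\mu)+C\big(1+\sqrt{F(\mu)}\big)\log\frac1{1-\lambda}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal D(U)$ for the divergence of the law of a vector $U$ from the standard normal law
of the same dimension. Let $Y=\pi\mu+Z$ and $Y'=\sqrt\lambda\,Y+\sqrt{1-\lambda}\,Z'$, with $Z'$
an independent copy of $Z$. Then $K(\lambda t)=\mathcal D(Y')$. Let $U$ consist of coordinates of
$Y$ or $Y'$ with distinct indices other than $i$. The chain rule and (A1), applied conditionally
on $U$, give
\[
\mathcal D(U,Y_i')\le(1-\lambda)\,\mathcal D(U)+\lambda\,\mathcal D(U,Y_i).
\]
Apply this for $i=1,\dots,p$ in turn. Since $Y$ is exchangeable, we get
$K(\lambda t)\le\E D_S$, where $D_k=\mathcal D(Y_1,\dots,Y_k)$ and $S$ is binomial $(p,\lambda)$.

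Let $f^{(k)}$ be the average of the $f_i$ over the $p-k$ indices that $\pi$ does not assign to the
first $k$ coordinates. This is the density of $Y_{k+1}$ given these $k$ assignments and
$Y_1,\dots,Y_k$. Also $\E f^{(k)}=f$ and $\Var f^{(k)}(x)\le\{p(p-k)\}^{-1}\sum_if_i(x)^2$.
The divergence is convex and is bounded by the $\chi^2$ divergence. Hence
\[
D_{k+1}-D_k\le\E D(f^{(k)}\|\varphi)=D(f\|\varphi)+\E D(f^{(k)}\|f)
\le\frac{J(\mu)}p+\frac{\chi}{p-k},\qquad \chi=\int\frac{\sum_if_i^2}{pf}.
\]
The substitution $y=\lambda+(1-\lambda)x$ gives
\[
\E\sum_{j=1}^{p-S}\frac1j=\int_0^1\frac{1-\E x^{p-S}}{1-x}\,dx=\int_\lambda^1\frac{1-y^p}{1-y}\,dy .
\]
Subtracting this from $\sum_{j\le p}1/j$, we obtain
$\E\sum_{k<S}(p-k)^{-1}\le\int_0^\lambda dy/(1-y)$. Therefore
$K(\lambda t)\le\lambda J(\mu)-\chi\log(1-\lambda)$.

It remains to show that $\chi\le CM$, where $M=1\vee\sqrt F$ and $F=F(\mu)$. The indices with
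$|\mu_i|\le2M$ contribute at most $\int\max_{|u|\le2M}\varphi(x-u)\,dx\le1+2M$.

Let $\xi$ be a uniformly chosen coordinate of $\mu$, let $X=\xi+Z$, and put
$g(x)=\E[(\xi-M)^+\mid X=x]$. The indices with $\mu_i>2M$ contribute at most
\[
\int\frac{(\sum_{\mu_i>2M}f_i)^2}{pf}=p\,\E\big[\Pb(\xi>2M\mid X)^2\big]\le\frac{p\,\E g(X)^2}{M^2}.
\]
By the monotone likelihood ratio property, both $g$ and $\sigma-g=\E[\xi\wedge M\mid X=\cdot\,]$
are nondecreasing. Their covariance is therefore nonnegative, and
$\Var g(X)\le\Var\sigma(X)\le F/p$. Next, $\E g(X)\le v/M$, where $v=|\mu|^2/p$. Since
$v=\E[X\sigma(X)]\le\{(1+v)F/p\}^{1/2}$, considering $v\le1$ and $v>1$ separately gives
$pv^2\le2F+4F^2\le6M^4$. So these indices contribute at most $7$. The indices with $\mu_i<-2M$
are symmetric.
\end{proof}

\begin{theorem}\label{T:LB}
Let $L=L(\theta,\gamma)\ge L_0$ and $\ve=\ve_L$. For all $p\ge1$ and $r\ge1$,
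\[
\inf_{\tau\in\Cc_\gamma}\max_\pi\Rc^r_{\pi\theta}(\tau)\ge(1-\ve)\,\lceil(1-3\ve)t^*\rceil^r .
\]
\end{theorem}

\begin{proof}
Put $d=\lfloor(1-3\ve)t^*\rfloor$. The claim is trivial if $d=0$. Otherwise $t^*>1$, and
$d/\gamma\le e^{-L}$.

By Lemma~\ref{L:basic}(ii), the integral of $F(\sqrt t\,\theta)/(2t)$ over $[(1-\ve)t^*,t^*]$ is
at most $L$. So $F(\sqrt{t_1}\,\theta)\le2L/\ve$ for some $t_1$ in this interval. The function $K$
is nondecreasing, and Lemma~\ref{L:perm} with $t=t_1$ and $\lambda=1-\ve$ yields
\[
K\big((1-\ve)^2t^*\big)\le(1-\ve)L+C\sqrt{L/\ve}\,\log(1/\ve)\le(1-\ve/2)L .
\]
In the same way, $2t_2K'(t_2)\le2L/\ve$ for some $t_2\in[(1-\ve)^3t^*,(1-\ve)^2t^*]$.
Note that $t_2\ge d$.

Let $\Lambda$ be the density of $Y=\sqrt{t_2}\,\pi\theta+Z$ with respect to $\Nc(0,I_p)$. It is a
symmetric function, so the laws of $\log\Lambda(Y)$ and $|\nabla\log\Lambda(Y)|$ do not change
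when we condition on $\pi$. By the Poincar\'e inequality and Lemma~\ref{L:basic}(i),
$\Var\log\Lambda(Y)\le2L/\ve$. Hence every test of $\Nc(0,I_p)$ with level $e^{-L}$ has power at most
\begin{equation}\label{power}
e^{(1-\ve/4)L}e^{-L}+\Pb\{\log\Lambda(Y)>(1-\ve/4)L\}\le e^{-\ve L/4}+\frac{32}{\ve^3L}\le\ve
\end{equation}
against the law of $Y$.

Now let $\tau\in\Cc_\gamma$. As in Lai \cite{Lai}, there is a $\nu$ with $\Pb_\infty(\tau>\nu)>0$
and $\Pb_\infty(\tau\le\nu+d\mid\tau>\nu)\le d/\gamma$. Indeed, otherwise
$\E_\infty\tau\le d\sum_{j\ge0}\Pb_\infty(\tau>jd)<\gamma$. Given $\{\tau>\nu\}$, the event
$\{\tau\le\nu+d\}$ is a randomized test of level $e^{-L}$ based on $X_{\nu+1},\dots,X_{\nu+d}$.
Since $t_2\ge d$, these observations can be simulated from $Y$ by adding noise and using
sufficiency of their sum. By \eqref{power}, some $\pi$ satisfies
$\Pb_{\nu,\pi\theta}(\tau-\nu\ge d+1\mid\tau>\nu)\ge1-\ve$.
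\end{proof}

\section{A uniform concentration inequality and the choice of the weight}\label{sec:test}

For $B\in\{1,2,4,\dots\}$, put $M=B^{2/3}$ and $\eta=B^{-1/8}$. Let $\mathcal P_B$ be the partition
of $\R$ into $\lceil2M/\eta\rceil$ equal subintervals of $[-M,M]$ and the two remaining half-lines.
For large $B$ it has at most $3B^{19/24}$ cells. For a density $g$ write $g(A)=\int_Ag$, and let
$g_A$ be $g$ conditioned on $A$. Hoeffding's statistic \cite{Hoeffding} for the coordinates of
$y\in\R^p$ is
\[
H_B(y)=\sum_{A\in\mathcal P_B}N_A\log\frac{N_A}{p\,\varphi(A)},\qquad N_A=\#\{i:y_i\in A\}.
\]
Call $\mu$ \emph{regular} if $F(\mu)\le J(\mu)^{9/8}$.

\begin{lemma}\label{L:hist}
Let $\mu$ be regular, $J=J(\mu)\ge L\ge L_0$, $B\le J<2B$ and $Y\sim\Nc(\mu,I_p)$. Then
\[
\Pb\{H_B(Y)<(1-2\ve_L)J\}\le C\ve_L .
\]
\end{lemma}

\begin{proof}
Write $F=F(\mu)$ and $\ve=\ve_L$. Let $g$ be the density equal to $\varphi\,f(A)/\varphi(A)$ on
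each cell $A$. We first show that
\begin{equation}\label{loss}
p\,D(f\|g)=p\sum_{A}f(A)\,D(f_A\|\varphi_A)\le CJ^{7/8}.
\end{equation}
By (A2), the bounded cells contribute at most $\eta^2F\le CJ^{7/8}$.

Consider $A=(M,\infty)$; the other half-line is symmetric. Since $x\log(x/y)\ge x-y$, its
contribution is at most $p\int_AQ(h)\varphi$. Where $h\le4$ we have $Q(h)\le C(\sqrt h-1)^2$, so
this part of the integral is at most $CF/M^2$ by Lemma~\ref{L:basic}(iii).

The set $\{h\le4\}$ is an interval. It has normal measure at least $3/4$, so it contains $0$.
Let $x_1$ be its right endpoint, which we may assume finite, and put $y=x_1\vee(M/2)$.
To the right of $x_1$ we have $Q(h)\le h\log h$ and $h\le4(\sqrt h-1)^2$. Hence, by
Lemma~\ref{L:basic}(iii) and regularity,
\[
p\int_y^\infty x^2f\le8F,\qquad \sum_i\bP(y-\mu_i)=p\int_y^\infty f\le\frac{8F}{y^2}<\frac12 .
\]
In particular, $\mu_i<y$ for all $i$, and so $\sigma\le y$ everywhere.

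Suppose that $y=x_1$. Then $\log h(x)\le\log4+y(x-y)$ for $x\ge y$. Using
$\E(Z-z)^+\le\bP(z)$ for $z\ge0$, we get
\[
p\int_y^\infty f\log h\le(\log4+y)\,8F/y^2\le CF/M .
\]
Suppose instead that $y=M/2$. Then $f(x+y)\le e^{-y^2/2}f(x)$ for $x\ge y$. As always,
$\log h(x)\le x^2/2$. Therefore
\[
p\int_M^\infty f\log h\le2e^{-y^2/2}\,p\int_y^\infty x^2f\le CF/M .
\]
Since $F/M\le CJ^{11/24}$, this proves \eqref{loss}.

The empirical frequencies maximize the multinomial likelihood, so
\[
H_B(Y)\ge\sum_i\log\frac{g(Y_i)}{\varphi(Y_i)}=\sum_i\log h(Y_i)-\Delta,\qquad
\Delta=\sum_i\log\frac{f(Y_i)}{g(Y_i)} .
\]
The sum $\sum_i\log h(Y_i)$ has mean $J$. By the Poincar\'e inequality its variance is at most $F$.
It is therefore below $(1-\ve)J$ with probability at most $J^{-7/8}\ve^{-2}\le\ve$.
Further, $\E\Delta=pD(f\|g)$. The inequality of arithmetic and geometric means gives
\[
\E e^{-\Delta}=\prod_i\int f_i\,\frac gf\le\Big(\int g\Big)^p=1 .
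\]
Thus $\E\Delta^-\le1$, and $\Pb(\Delta>\ve J)\le(CJ^{7/8}+1)/(\ve J)\le C\ve$.
\end{proof}

Not every vector is regular. However, $J$ grows so fast at irregular vectors that a small random
shrinkage produces a regular one. This suggests the following randomized test $\psi_L$, where
$\ve=\ve_L$. Given $Y\in\R^p$, draw $U$ uniformly from $[0,\ve]$ and form
$Y'=e^{-U/2}Y+\sqrt{1-e^{-U}}\,Z$. Reject if
\begin{equation}\label{test}
H_B(Y')\ge x_B:=\max\{(1+5\ve)L,\ B/2\}\quad\text{for some power of two } B>L/2 .
\end{equation}
Below, $\psi_L(Y)$ is the probability of rejection, and $\Pb^\mu$ and $\E^\mu$ refer to
$Y\sim\Nc(\mu,I_p)$. Put
\[
\mathcal M_L=\{\sqrt c\,\mu:\ J(\mu)\ge L,\ c\ge1+10\ve_L\}.
\]

\begin{proposition}\label{P:test}
For all $p\ge1$ and $L\ge L_0$,
\[
\E^0\psi_L\le e^{-(1+2\ve_L)L},\qquad \sup_{\mu\in\mathcal M_L}\E^\mu(1-\psi_L)\le C\ve_L .
\]
\end{proposition}

\begin{proof}
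Under $\Pb^0$ the vector $Y'$ is standard normal. Since $x_B\ge L\vee(B/2)$, (A3) gives
\[
\Pb^0\{H_B(Y')\ge x_B\}\le\exp\{-(1-\ve)x_B+3B^{19/24}\log(1/\ve)\}\le e^{-(1-2\ve)x_B}.
\]
The sum over $B$ is at most $Ce^{-(1-2\ve)(1+5\ve)L}\le e^{-(1+2\ve)L}$.

Let $\mu\in\mathcal M_L$ and $j(u)=J(e^{u/2}\mu)$ for $-\ve\le u\le0$. By \eqref{scale},
$j(u)\ge(1+8\ve)L$. If $e^{u/2}\mu$ is not regular, then $j'(u)>j(u)^{9/8}/2$ by
Lemma~\ref{L:basic}(ii). The set of such $u$ has Lebesgue measure at most
\[
\int_{-\ve}^0\frac{2j'(u)}{j(u)^{9/8}}\,du\le16L^{-1/8}=16\ve^2 .
\]
So $e^{-U/2}\mu$, the conditional mean of $Y'$, is regular with probability at least $1-16\ve$.
In that case apply Lemma~\ref{L:hist} with $B\le j(-U)<2B$, and note that
$(1-2\ve)j(-U)\ge x_B$.
\end{proof}

We now convert this test into a weight. For a probability measure $V$ on $\R^p$, let
$\Lambda^V(y)=\int e^{\langle u,y\rangle-|u|^2/2}\,dV(u)$.

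\begin{proposition}\label{P:weight}
For all $p\ge1$ and $L\ge L_0$ there is a probability measure $V_L$ on $\R^p$ such that
\[
\sup_{\mu\in\mathcal M_L}\Pb^\mu\{\Lambda^{V_L}(Y)<e^{(1+\ve_L)L}\}\le C\ve_L .
\]
\end{proposition}

\begin{proof}
The set $\mathcal K=\{\sqrt{1+10\ve}\,\mu:J(\mu)=L\}$ is compact by \eqref{maxent}. For a test
$\psi$ and a probability measure $V$ on $\mathcal K$, consider the payoff
\[
e^{(1+\ve)L}\,\E^0\psi+\int\E^\mu(1-\psi)\,dV(\mu).
\]
It is affine and continuous in each argument, and both arguments range over convex weak-$*$ compact
sets. By the minimax theorem \cite{Sion} it has a saddle point $(\psi^*,V_L)$. By
Proposition~\ref{P:test}, the value is at most $e^{-\ve L}+C\ve$. The test $\psi^*$ minimizes the
payoff against $V_L$, so it vanishes almost everywhere on $A=\{\Lambda^{V_L}<e^{(1+\ve)L}\}$.
Thus $\Pb^\mu(A)\le\E^\mu(1-\psi^*)\le C\ve$ for $\mu\in\mathcal K$.

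The set $A$ is convex, so $c\mapsto\Pb^{c\mu}(A)$ is log-concave by (A4). By Markov's inequality,
$\Pb^0(A)\ge1/2\ge\Pb^\mu(A)$ for $\mu\in\mathcal K$. Hence $\Pb^{c\mu}(A)\le\Pb^\mu(A)$ for
$c\ge1$. Every element of $\mathcal M_L$ has the form $c\mu$ with $c\ge1$ and $\mu\in\mathcal K$.
\end{proof}

\section{Asymptotic optimality}\label{sec:opt}

\subsection{The weighted Shiryaev--Roberts procedure}

For integers $\ell\ge L_0$ and $|j|\le2\ell$, put
\[
d_{\ell,j}=\gamma\,e^{-\ell+j/\ell},
\]
and let $W_{\ell,j}$ be the law of $u/\sqrt{d_{\ell,j}}$ when $u\sim V_\ell$. Define
\begin{equation}\label{weight}
W=c_0\sum_{\ell\ge L_0}\ \sum_{|j|\le2\ell}\ell^{-4}\,W_{\ell,j},
\end{equation}
where $c_0\ge1$ is the normalizing constant. This weight depends only on $p$ and $\gamma$.

\begin{theorem}\label{T:UB}
Let $T_\gamma\in\Cc_\gamma$ be the procedure \eqref{WSR} with the weight \eqref{weight}.

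\noindent{\bf (i)} For all $p\ge1$, $r\ge1$ and all $\theta$ with $L=L(\theta,\gamma)\ge L_0$,
\begin{equation}\label{UB}
\overline\Rc^r_\theta(T_\gamma)\le(1+C_r\ve_L)\,\lceil(1+14\ve_L)t^*\rceil^r,
\end{equation}
where $C_r$ depends only on $r$.

\noindent{\bf (ii)} If $p$, $\theta$ and $\gamma$ vary in any way such that $t^*\to\infty$ and
$\gamma/t^*\to\infty$, then, for every $r\ge1$,
\[
\inf_{\tau\in\Cc_\gamma}\max_\pi\Rc^r_{\pi\theta}(\tau)\ \sim\ (t^*)^r\ \sim\
\max_\pi\overline\Rc^r_{\pi\theta}(T_\gamma).
\]
\end{theorem}

\begin{proof}
Part (ii) follows from (i) and Theorem~\ref{T:LB}. To prove (i), put
\[
\ell=\lfloor L\rfloor,\qquad \ve=\ve_\ell,\qquad N=\lceil(1+13\ve)t^*\rceil,\qquad
N_1=\lfloor(1+\ve)N\rfloor .
\]
Since $t^*\vee1=\gamma e^{-L}$, we have $\gamma e^{-\ell-1}\le N\le3\gamma e^{-\ell}$. So we can
choose $|j|\le2\ell$ such that $d=d_{\ell,j}$ lies in $[(1+\ve)N,\,(1+\ve)e^{1/\ell}N]$.

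Consider a block of $N_1$ post-change observations ending at time $n$. For an integer
$m\in[N,N_1]$, let $S_m$ be the sum of the last $m$ of them. Since $m\le d$, integration over $Z$
shows that
\[
\Lambda_n^{n-m}(W_{\ell,j})=\E\big[\Lambda^{V_\ell}(Y_m)\mid S_m\big],\qquad
Y_m=\frac{S_m}{\sqrt d}+\sqrt{1-\frac md}\;Z\sim\Nc\Big(\frac{m}{\sqrt d}\,\theta,\ I_p\Big).
\]
We have $m^2/d\ge N/\{(1+\ve)e^{1/\ell}\}\ge(1+10\ve)t^*$ and $J(\sqrt{t^*}\,\theta)\ge\ell$.
So the mean of $Y_m$ belongs to $\mathcal M_\ell$.

Call $m$ good if $\Pb\{\Lambda^{V_\ell}(Y_m)\ge e^{(1+\ve)\ell}\mid S_m\}\ge1/2$. By
Proposition~\ref{P:weight} and Markov's inequality, each $m$ is good with probability at least
$1-C\ve$. By Markov's inequality again, at least half of the values of $m$ are good with
probability at least $1-C\ve$. There are more than $\ve N$ values of $m$. On this event, therefore,
\[
R_n^W\ge\ell^{-4}\cdot\frac{\ve N}2\cdot\frac{e^{(1+\ve)\ell}}2
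\ge\gamma\,\frac{\ve\,e^{\ve\ell-1}}{4\ell^4}\ge\gamma .
\]
The event depends only on the block. Disjoint blocks are independent, so
$\Pb_{\nu,\theta}(T_\gamma>\nu+kN_1\mid\Fc_\nu)\le(C\ve)^k$ for $k\ge0$. Hence
\[
\overline\Rc^r_\theta(T_\gamma)\le N_1^r\sum_{k\ge0}(k+1)^r(C\ve)^k\le(1+C_r\ve)N^r .
\]
Since $13\ve_\ell\le14\ve_L$, this gives \eqref{UB}.
\end{proof}

\subsection{An explicit procedure}

The measures $V_\ell$ are least favorable distributions, and we have no closed form for them.
They can be avoided. For each pair $(\ell,j)$ as above with $m=\lfloor d_{\ell,j}\rfloor\ge1$, and at
each time $n\ge m$ divisible by $\lceil m/\ell\rceil$, apply the test $\psi_\ell$ of \eqref{test} to
$m^{-1/2}(X_{n-m+1}+\dots+X_n)$, with fresh randomization. Let $\widetilde T_\gamma$ be the time of
the first rejection.

Only $\ell\le2+\log\gamma$ occur, and each pair needs at most $\ell+1$ partial sums. So the rule
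stores $O(p\log^3\gamma)$ numbers. Each test involves finitely many $B$, because
$H_B(y)\le C(|y|^2+p\log B)$.

\begin{theorem}\label{T:explicit}
The procedure $\widetilde T_\gamma$ belongs to $\Cc_\gamma$ and satisfies both assertions of
Theorem~\ref{T:UB}.
\end{theorem}

\begin{proof}
By time $n$, the pair $(\ell,j)$ has made at most $n\ell/m\le2n\ell e^{\ell+2}/\gamma$ tests.
By Proposition~\ref{P:test},
\[
\Pb_\infty(\widetilde T_\gamma\le n)\le\frac{Cn}\gamma\sum_{\ell\ge L_0}\ell^2e^{-2\ell\ve_\ell}
\le\frac n{2\gamma}.
\]
Thus $\E_\infty\widetilde T_\gamma\ge\sum_{n\ge0}\{1-n/(2\gamma)\}^+\ge\gamma$.

Take $\ell$, $\ve$, $N$ and $N_1$ from the previous proof, and choose $j$ with
$N\le d_{\ell,j}\le e^{1/\ell}N$. Then $m\ge N$ and $m+\lceil m/\ell\rceil-1\le N_1$. So every
block of $N_1$ post-change observations contains a tested window, and the mean of its normalized
sum lies in $\mathcal M_\ell$. That test rejects with probability at least $1-C\ve$.
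The proof ends as before.
\end{proof}

\section{Examples}\label{sec:Ex}

\begin{example}[Sparse and dense changes of a given norm]\label{E:1}
Define
\[
\rho(p,s,L)=\max\{|\mu|^2:\ \|\mu\|_0\le s,\ J(\mu)\le L\},
\]
and let $\bar t$ be the maximum of $t^*(\theta,\gamma)$ over $\Theta(s,\vartheta)$. The function
$J$ is continuous and increases strictly along rays. Hence the maximum is attained with
$|\theta|=\vartheta$, and, if $\bar t\ge1$, it is the root of
\begin{equation}\label{tbar}
\vartheta^2\,\bar t=\rho\big(p,s,\log(\gamma/\bar t)\big).
\end{equation}
The set $\Theta(s,\vartheta)$ is invariant under permutations. Theorems~\ref{T:LB}--\ref{T:explicit}
therefore solve the minimax problem: \emph{if $\bar t\to\infty$ and $\gamma/\bar t\to\infty$, then
\eqref{P2} is asymptotic to $\bar t^{\,r}$, and $T_\gamma$ and $\widetilde T_\gamma$ attain it without
knowledge of $s$ or $\vartheta$.} The next proposition evaluates $\rho$.
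\end{example}

\begin{proposition}\label{P:rho}
Let $L\to\infty$, with $p$ and $1\le s\le p$ depending on $L$.

\noindent{\bf (i)} If $p=o(L)$, then $\rho\sim2L$.

\noindent{\bf (ii)} If $L=o(p)$ and $pL=o(s^2)$, then $\rho\sim2\sqrt{pL}$.

\noindent{\bf (iii)} Let $s=o(p)$ and $s^2=o(pL)$. Put $q=L\wedge s$, $a=\log(p/q)$ and
$b=\log(s/q)$. Then
\[
\rho\sim2L+s\kappa,\qquad
\kappa=\begin{cases}a-2b,& b\ge a/4,\\ 2(\sqrt a-\sqrt b)^2,& b<a/4.\end{cases}
\]
\end{proposition}

\begin{proof}
The upper bounds in (i) and (ii) follow from \eqref{maxent}. The lower bound in (i) follows from
$J(\mu)\le|\mu|^2/2$.

For the lower bound in (ii), give each of the values $u$ and $-u$ to $\lfloor s/2\rfloor$
coordinates, with $|\mu|^2=2\sqrt{pL}$. Then $u\to0$ and $v=|\mu|^2/p\to0$. We have
$h-1=vu^{-2}(e^{-u^2/2}\cosh ux-1)$. So $|h-1|\le Cve^{|x|}$ and
$\int(h-1)^2\varphi=v^2u^{-4}(\cosh u^2-1)\sim v^2/2$. Since $Q(h)\le(h-1)^2/2+|h-1|^3$, we get
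$J(\mu)\le(1+o(1))pv^2/4=(1+o(1))L$. By \eqref{scale}, multiplying $\mu$ by $1-o(1)$ makes $J\le L$.

In (iii), note that $2a\ge\kappa\ge a-2b=\log(pq/s^2)\to\infty$. Fix $0<\delta<1$.

\emph{Lower bound.} Let $\mu$ have $s$ coordinates equal to $u=\sqrt{(1-\delta)\kappa}$ and the
others zero. Then $h-1=(s/p)(e^{ux-u^2/2}-1)$. For $\delta/2\le\beta\le1$ we have
$Q(h)\le C_\delta|h-1|^{1+\beta}$, and therefore
\[
J(\mu)\le2C_\delta\,q\,\exp\{b-\beta(a-b)+\beta(1+\beta)u^2/2\}.
\]
If $b\ge a/4$, take $\beta=1$; the exponent is $-\delta\kappa$. If $b<a/4$, put
$\beta_0=\sqrt b/(\sqrt a-\sqrt b)<1$ and take $\beta=\beta_0\vee(\delta/2)$; the exponent is
\[
\frac\kappa2\big\{(\beta-\beta_0)^2-\delta\beta(1+\beta)\big\}\le-\frac{\delta^2\kappa}8 .
\]
In both cases $J(\mu)=o(L)$. By the second inequality in \eqref{scale}, a multiple of $\mu$ has
$J\le L$ and squared norm $|\mu|^2+2\{L-J(\mu)\}=(1-\delta)s\kappa+(2-o(1))L$.

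\emph{Upper bound.} Let $\|\mu\|_0\le s$ and $J(\mu)\le L$. Use
$D(f\|\varphi)\ge\int gf-\int(e^g-1)\varphi$ with $g(x)=(1-\delta)(x^2-2a)^+/2$. Here
$\int(e^g-1)\varphi\le e^{-a}/\sqrt\delta$. By Jensen's inequality,
\begin{equation}\label{big}
\sum_i(\mu_i^2-2a)^+\le\frac{2(L+q/\sqrt\delta)}{1-\delta}.
\end{equation}
Passing to a subsequence, we may assume that $b/a$ converges. If the limit is $0$, then
$\kappa\sim2a$ and $q=o(s\kappa)$. In this case \eqref{big} gives the claim on letting $\delta\to0$.

Suppose that the limit is positive. Then $q=L=o(s)$, so the sum in \eqref{big} is $o(s)$. It remains
to bound $\sum_i(\mu_i^2\wedge2a)=\int_0^{2a}k(z)\,dz$, where $k(z)=\#\{i:\mu_i^2\ge z\}\le s$.

For $\kappa\le z\le2a$, put $u=\sqrt z$, $y=\min(2u,\sqrt{2a})$ and $A=\{|x|>y\}$. Then
$p\{\sqrt{f(A)}-\sqrt{\varphi(A)}\}^2\le J(\mu)\le L$ and $p\varphi(A)\le Le^{a-y^2/2}$. Hence
\[
\sum_i\{f_i(A)-\varphi(A)\}\le L+2\sqrt{Lp\varphi(A)}\le3Le^{a/2-y^2/4}.
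\]
Every term on the left is nonnegative. Each term with $|\mu_i|\ge u$ is at least
$\bP(y-u)-2\bP(y)\ge(Cu)^{-1}e^{-(y-u)^2/2}$, because $0\le y-u\le u$ and $u\to\infty$. Therefore
\[
k(z)\le C\sqrt z\,Le^{G(z)},\qquad
G(z)=\begin{cases}(a-z)/2,& z\le a/2,\\ (\sqrt{2a}-\sqrt z)^2/2,& z\ge a/2.\end{cases}
\]
The function $G$ is convex, with $G(\kappa)=b$ and $G(2a)=0$. So $G(z)\le b-b(z-\kappa)/(2a)$ on
$[\kappa,2a]$. Since $Le^b=s$ and $b/a$ is bounded away from zero, the integral of $k$ over
$(1+\delta)\kappa\le z\le2a$ is $o(s)$. Thus $|\mu|^2\le(1+\delta)s\kappa+o(s)$.
\end{proof}

For instance, suppose that $\bar t\to\infty$ and $\log\bar t=o(\log\gamma)$. In the dense regime (ii),
the minimax delay is asymptotic to $2\sqrt{p\log\gamma}/\vartheta^2$. If $s=o(p)$ and
$s\le\log\gamma$, it is asymptotic to $2\{\log\gamma+s\log(p/s)\}/\vartheta^2$.

\begin{example}[Equal shifts]
Let $s$ streams shift by the same amount $\theta_0$. The extremal vectors in the proof of
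Proposition~\ref{P:rho}(iii) have this form. So, under the conditions of that part,
\[
t^*\sim\frac{\kappa+2L/s}{\theta_0^2}.
\]
Take $\theta_0$ fixed, $s\sim p^{1-\beta}$ and $\log\gamma\sim p^\zeta$, with $0<\beta,\zeta<1$.
For $(1-\zeta)/2<\beta<1-\zeta$,
\[
\frac{\theta_0^2\,t^*}{2\log p}\longrightarrow
\begin{cases}\beta-(1-\zeta)/2,&\beta\le3(1-\zeta)/4,\\
(\sqrt{1-\zeta}-\sqrt{1-\zeta-\beta})^2,&\beta>3(1-\zeta)/4.\end{cases}
\]
For $\beta>1-\zeta$ we get $t^*\sim2p^{\beta+\zeta-1}/\theta_0^2$. These are the delays found by
Chan \cite{Chan}. Formally setting $\zeta=0$ gives the detection boundary of Ingster \cite{Ingster}
and Donoho and Jin \cite{DJ}, which Cai and Wu \cite{CW} extended to general sparse mixtures.
\end{example}

\section{Remarks}\label{sec:Rem}

1. The conditions of Theorem~\ref{T:UB}(ii) only say that the delay is long compared with one
observation and short compared with the run length. If $t^*$ stays bounded and $\gamma\to\infty$,
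Theorems~\ref{T:LB} and~\ref{T:UB}(i) still match. They give the optimal delay $\lceil t^*\rceil$,
provided that $t^*$ stays away from the positive integers.

2. In the transitional regimes not covered by Proposition~\ref{P:rho}, such as $s^2\asymp pL$,
the minimax delay is still given by \eqref{tbar}. We have no closed form for $\rho$ there.

3. The results are of first order. We have not tried to optimize the exponent $1/16$ or the constant
$L_0$, and the bounds are not meant as numerical approximations at moderate $\gamma$. The proofs use
the Gaussian model \eqref{model}, with a known pre-change law and a common change point.

\section*{Appendix. Auxiliary inequalities}

\noindent{\bf (A1)} (Gaussian inequalities; \cite[Chapters 4 and 5]{BGL}.) If $Y\sim\Nc(\mu,I_k)$ and
$g$ is smooth, then $\Var g(Y)\le\E|\nabla g(Y)|^2$ (Poincar\'e). For a smooth positive density $f$ on
$\R$, $2D(f\|\varphi)\le\int f\,\{(\log(f/\varphi))'\}^2$ (logarithmic Sobolev). For a real random
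variable $X$ and $0\le\lambda\le1$, the divergence of $\sqrt\lambda\,X+\sqrt{1-\lambda}\,Z$ from
$\Nc(0,1)$ is at most $\lambda$ times that of $X$.

\medskip\noindent{\bf (A2)} If $A$ is an interval of length at most $\eta$ and $f$ is a smooth
positive density, then
\[
D(f_A\|\varphi_A)\le\eta^2\int_Af_A\,\{(\log(f/\varphi))'\}^2 .
\]
To see this, let $x_A$ be the midpoint of $A$. The density on $A$ proportional to
$\varphi(x)e^{-(x-x_A)^2/(2\eta^2)}$ has a potential whose second derivative is at least $\eta^{-2}$.
By the Bakry--\'Emery criterion, it satisfies the corresponding inequality with constant $\eta^2/2$.
The logarithm of its ratio to $\varphi_A$ has oscillation at most $1/8$. By the Holley--Stroock
perturbation lemma, passing to $\varphi_A$ multiplies the constant by at most $e^{1/8}<2$.
Both results are in \cite[Chapter 5]{BGL}.

\medskip\noindent{\bf (A3)} (Agrawal \cite{Agrawal}.) Let $(N_1,\dots,N_m)$ be multinomial with $p$
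trials and cell probabilities $q_1,\dots,q_m$, and let $H=\sum_jN_j\log\{N_j/(pq_j)\}$. Then
$\E e^{tH}\le(1-t)^{-(m-1)}$ for $0\le t<1$.

\medskip\noindent{\bf (A4)} (Pr\'ekopa \cite{Prekopa}.) If $A\subseteq\R^p$ is convex, then
$\mu\mapsto\Pb(\mu+Z\in A)$ is log-concave.

\end{document}
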